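\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,url}

\newfont{\wncyr}{wncyr10 at 12pt}
\newcommand{\Sha}{\mbox{\wncyr Sh}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\CT}{{\operatorname{CT}}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fp}{{\mathfrak p}}
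\newcommand{\bi}{{\mathbf i}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\isom}{\cong}

\newenvironment{ProofOf}[1]{\par\noindent{\em Proof of #1.}}%
                        {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}

\begin{document}

\title[The Cassels-Tate pairing in polynomial time]%
{Computing the Cassels-Tate pairing in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Cassels-Tate pairing on the $n$-Selmer group of an
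abelian variety over a number field can be evaluated in randomised
polynomial time, once the bad primes are known. Here $n$, the degree
of the field, and the dimension and polarisation degree of the abelian
variety are arbitrary but fixed. The result is unconditional, and the
algorithm involves no factoring of integers and no class group
calculations. The proof uses the norm residue theorem to move the
global part of the problem to a fixed cyclotomic field.
\end{abstract}

\maketitle

\renewcommand{\theenumi}{\roman{enumi}}

\section{Introduction}

Let $A$ be an abelian variety over a number field $K$, with dual
$A^\vee$. Upper bounds for the rank of $A(K)$ are usually obtained by
descent. For $n \ge 2$ the group $A(K)/nA(K)$ embeds in the Selmer
group $S^{(n)}(A/K)$, with cokernel $\Sha(A/K)[n]$. To detect this
cokernel one uses the pairing of Cassels \cite{CaIV} and Tate
\cite{Ta63},
\[ \langle~,~\rangle_{\CT} : S^{(n)}(A/K) \times S^{(n)}(A^\vee/K)
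   \to \Q/\Z. \]
Its left kernel consists of the elements that lift to
$S^{(n^2)}(A/K)$. The hope behind the work on computing this pairing
is that it supplies the information in a second descent at much
less cost.

For $2$-Selmer groups of elliptic curves, the method of Cassels
\cite{Ca98} (see also \cite{SS}) requires a point on a conic over, in
general, a cubic extension of $K$. Donnelly \cite{D} replaced this by a
conic over $K$. Fisher \cite{F} gave a formula in terms of three
binary quartics that sum to zero in the Selmer group, so that the conic
is only needed to find the third quartic. Beyond this case much less
is known. The method of Fisher and Newton \cite{FN} for $n=3$ requires
the trivialisation of a matrix algebra over an extension of degree $8$
that depends on the curve. The known algorithms for that task
\cite{CFOSS}, \cite{IRS} run in polynomial time only if the
discriminant of the field is bounded. The situation is better when
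there is a $3$-isogeny \cite{vBF}. For $2$-Selmer groups of genus~$2$
Jacobians, the method of Fisher and Yan \cite{FY} works well in
practice, but it needs a rational point on a twisted Kummer surface,
and such a point does not always exist.

In this article we prove that the pairing can be computed in
randomised polynomial time for every $n$, in every dimension, and over
a varying number field of any fixed degree. Apart from the two Selmer
elements, the algorithm only needs to be told the bad primes. We also
show that without the bad primes the problem is at least as hard as
quadratic residuosity.

As in \cite{F} we work with the homogeneous space definition of the
pairing. The obstruction to writing down the required Brauer class by
a universal formula is a class in $H^3(B,\Gm)$, where $B$ is the space
of all inputs. (An obstruction of the same kind was studied for diagonal
cubic surfaces by Uematsu \cite{U}.) Our main idea is to apply the norm
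residue theorem on $B$, once and for all. This breaks the obstruction
into symbols $\{a,b,c\}$. When we specialise to a given input, the
entries $a$, $b$, $c$ lie in a cyclotomic field that does not depend on
the input, and there the symbols can be trivialised by lattice
reduction. The process introduces new integers that we cannot factor,
and much of our work goes into showing that we never need to.

\section{Families and algorithms}
\label{sec:fam}

We call an algorithm {\em efficient} if it runs in time polynomial in
the length of its input, possibly using random bits, and either returns
a correct answer or reports failure, the latter with probability at
most $1/2$. Repeating such an algorithm until it succeeds takes
expected polynomial time. An object is {\em fixed} if it is not part of
the input. Algorithms, running times and implied constants may depend
on the fixed objects, and any finite amount of information about them
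may be built into an algorithm.

There are efficient algorithms for primality testing, for factoring
polynomials over finite fields and number fields, and for linear
algebra with lattices and ideals; see for example \cite{L}. Given some
positive integers, or non-zero ideals in the integers of a fixed
number field, repeated gcds give a {\em coprime base} \cite{BDS}. This
is a list of pairwise coprime non-units such that each of the given
elements is a product of their powers. If $k$ is a fixed number field,
$N_0$ is fixed and $\OO_k[1/N_0]$ is a principal ideal domain, then we
can find generators for its ideals, since lattice reduction leads to an
equivalent ideal of bounded norm. We also use the following result of
Buchmann and Lenstra \cite{BL}: the ring of integers of a number field
can be computed in polynomial time, given a finite set of primes
containing all those that ramify.

Our varieties need not be connected, and cohomology is \'etale
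cohomology. Each fixed affine variety over $\Q$ comes with a closed
embedding in affine space. A rational point is {\em integral at $N$} if
its coordinates have denominators prime to $N$. Any finite collection
of fixed varieties, morphisms, cohomology classes, and identities
between them, extends over $\Z[1/N_0]$ for some $N_0$. Throughout,
$N_0$ denotes a fixed positive integer, which we replace by a multiple
finitely many times.

A {\em family} is an abelian scheme $\cA \to U$, where $U$ is a smooth
affine variety over $\Q$. For example $U$ could be the space of
Weierstrass equations, or of equations for hyperelliptic curves of
genus $g$, with coordinates the coefficients and the reciprocal of the
discriminant. By stratifying a Hilbert scheme we obtain a family
containing all abelian varieties in characteristic $0$ of given
dimension with a polarisation of given degree.

Let $A = \cA_u$ for some $u \in U(K)$. We represent an element of
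$H^1(K,A[n])$ by a torsor $T$ under $A[n]$. Explicitly, we give
structure constants for the $K$-algebra $\OO(T)$, and the matrix of
the coaction $\OO(T) \to \OO(A[n]) \otimes \OO(T)$. To make sense of
this matrix we fix an embedding of $\OO(\cA[n])$ as a direct summand of
a free $\OO(U)$-module. If we start instead from equations for an
$n$-covering, of bounded degree in a bounded number of variables, then
we recover $T$ as the fibre over the origin.

\section{Statement of results}
\label{sec:stat}

\begin{Theorem}
\label{thm:main}
Fix a family $\cA \to U$ and integers $n \ge 2$ and $d \ge 1$. There is
an efficient algorithm that computes $\langle \xi,\eta \rangle_{\CT}$
from the following input.
\begin{enumerate}
\item A number field $K = \Q[t]/(f)$, where $f \in \Z[t]$ is monic of
degree $d$.
\item A point $u \in U(K)$, with coordinates written in the basis
$1,t,\ldots,t^{d-1}$. We put $A = \cA_u$.
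\item Elements $\xi \in S^{(n)}(A/K)$ and $\eta \in S^{(n)}(A^\vee/K)$.
\item A finite set $S$ of rational primes, containing those that divide
$\disc(f)$ or the denominators of $u$.
\end{enumerate}
\end{Theorem}

For an elliptic curve with Weierstrass coefficients in $\Z[t]/(f)$ and
discriminant $\Delta$, we may take $S$ to be the set of primes dividing
$\disc(f) \Nm_{K/\Q}(\Delta)$.

The description of the kernel of the pairing \cite[I, Lemma 6.17]{Mi},
together with linear algebra over $\Z/n\Z$, gives the following.

\begin{Corollary}
\label{cor:main}
Given (i), (ii), (iv), and generators for $S^{(n)}(A/K)$ and
$S^{(n)}(A^\vee/K)$, we can efficiently determine, in terms of these
generators, the image of $S^{(n^2)}(A/K) \to S^{(n)}(A/K)$.
\end{Corollary}

\begin{Remark}
\label{rems}
(i) The corollary says that, once an $n$-descent has been carried out,
the rank bound of an $n^2$-descent costs only polynomial time. We make
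no claim about the cost of the $n$-descent. \\
(ii) There is no hypothesis on the Galois action on $A[n]$. We do not
assume any Riemann hypothesis, or that $\Sha(A/K)$ is finite. \\
(iii) As far as we know, the theorem is new already for elliptic curves
over $\Q$ with $n=3$, and for genus $2$ Jacobians over $\Q$ with $n=2$,
even if an oracle for factoring is allowed. For elliptic curves with
$n=2$ the new feature is that $K$ may vary. We do not solve the conic
over $K$ that appears in \cite{D} and \cite{F}. \\
(iv) This is a result about complexity. The data built into the
algorithm come from the norm residue theorem, resolution of
singularities and quantifier elimination. We have not made them
explicit, and we do not suggest that the method competes in practice
with those in \cite{F} and \cite{FY}.
\end{Remark}

We next show that the input (iv) is unlikely to be superfluous. In the
{\em quadratic residuosity problem} one is given a product
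$N = \ell_1 \ell_2$ of two unknown distinct odd primes, and an integer
$a>0$ with Jacobi symbol $(a/N)=1$, and must decide whether $a$ is a
square mod $N$.

\begin{Proposition}
\label{prop:hard}
If Theorem~\ref{thm:main} holds without the input (iv) for genus $2$
Jacobians, with $n=2$ and $d=1$, then there is an efficient algorithm
for the quadratic residuosity problem.
\end{Proposition}
\begin{proof}
Let $X/\Q$ be a curve of genus $2$. Its theta characteristics form a
torsor whose class $c$ belongs to the $2$-Selmer group of the Jacobian.
A place $v$ is {\em deficient} if $X$ has no $\Q_v$-rational divisor of
odd degree. Poonen and Stoll \cite[Theorem 11]{PS} showed that
$\langle c,c \rangle_{\CT} \ne 0$ if and only if the number of
deficient places is odd.

We may assume that $\ell_1,\ell_2 > 100$. We may also assume that
$4a-1$ is prime to $N$, since otherwise $a$ is a square mod $N$. By
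random trials we find $w \equiv 1 \pmod{8a}$ such that $(w/N) = -1$ and
\[ g(x) = (x^2-a)((x-1)^2-a)(x^2-w) \]
has discriminant prime to $N$. Let $X$ be the curve $y^2 = N g(x)$. It
has points over $\R$ and $\Q_2$.

Let $\ell \nmid 2N$. If $\ell \mid a$ then $-1$ is a simple root of $g$
mod $\ell$. If $\ell \nmid a$ then the product of the first two factors
has, mod $\ell$, either four simple roots, or two simple roots with sum
$1$. So in all cases $g$ is not a square over $\overline{\F}_\ell$. The
reduction of $X$ is then geometrically integral, and has smooth points
over every large extension of $\F_\ell$. Hence $\ell$ is not deficient.

Let $\ell \mid N$. If $a$ or $w$ is a square mod $\ell$ then $g$ has a
root in $\Q_\ell$. Otherwise $Ng(x)$, and also its leading coefficient,
has odd valuation for every $x$ in every odd degree extension of
$\Q_\ell$, and so $\ell$ is deficient. Since $w$ is a non-square modulo
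exactly one of $\ell_1$ and $\ell_2$, we conclude that
$\langle c,c \rangle_{\CT} = 0$ if and only if $a$ is a square mod $N$.
\end{proof}

\section{The Cassels-Tate pairing in a family}
\label{sec:ctp}

We write $\Br(X) = H^2(X,\Gm)$. Let $\pi : X \to Y$ be a smooth proper
morphism with geometrically connected fibres, in characteristic $0$.
Let $\Br_1(X/Y)$ be the kernel of $\Br(X) \to H^0(Y,R^2\pi_*\Gm)$. The
Leray spectral sequence gives an exact sequence, compatible with
base change,
\begin{equation}
\label{leray}
 \Br(Y) \to \Br_1(X/Y) \to H^1(Y,\Pic_{X/Y}) \to H^3(Y,\Gm).
\end{equation}

Let $C$ be the torsor under $A$ determined by $\xi$. Since
$\Pic^0_{C/K} = A^\vee$, the class $\eta$ has an image in
$H^1(K,\Pic_{C/K})$. For a number field we have $H^3(K,\Gm)=0$, and so
this image lifts to some $\alpha \in \Br_1(C/K)$. The homogeneous space
definition of the pairing (see \cite[Section 4]{F} and \cite{PS}) is
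\begin{equation}
\label{def:ctp}
 \langle \xi,\eta \rangle_{\CT} = \sum_v \inv_v \alpha(P_v),
 \qquad P_v \in C(K_v).
\end{equation}
Other conventions change at most the overall sign. Since $\eta$ dies in
$H^1(K_v,A^\vee)$, the class $\alpha$ is constant over $K_v$, and the
terms do not depend on the $P_v$.

\begin{Lemma}
\label{lem:Q}
It suffices to prove Theorem~\ref{thm:main} with $K=\Q$.
\end{Lemma}
\begin{proof}
The pairs $(f,u)$, where $f$ is monic and separable of degree $d$ and
$u$ is a point of $U$ over the algebra defined by $f$, are parametrised
by a smooth affine variety $U'$. We include $1/\disc(f)$ among its
coordinates. Weil restriction gives an abelian scheme over $U'$ whose
fibre at our input is $\Res_{K/\Q}A$. The Weil restrictions of the two
torsors are found by linear algebra of bounded size over the Galois
closure of $K$. They represent the Selmer elements corresponding to
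$\xi$ and $\eta$ under Shapiro's lemma.

The pairing is unchanged. Indeed, if $\rho : (\Res_{K/\Q} C)_K \to C$
is the natural map, then $\cores_{K/\Q}(\rho^*\alpha)$ may be used to
compute the new pairing, and corestriction preserves local invariants.
\end{proof}

From now on $K=\Q$. Let $B$ be the scheme parametrising a point of $U$,
together with torsors under the fibres of $\cA[n]$ and $\cA^\vee[n]$,
and bases for the coordinate rings of these torsors. It is affine. Its
coordinates are those of $U$, the structure constants, and the entries
of the matrices for the coaction and for the inverse of the isomorphism
$\cA[n] \times T \to T \times T$ (and likewise for $\cA^\vee$). It is
smooth, since \'etale locally on $U$ it is a product of $U$ and two
quotients of general linear groups by finite subgroups.

\begin{Lemma}
\label{lem:B}
From the input to Theorem~\ref{thm:main} we can efficiently compute a
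point $b \in B(\Q)$ that represents $(u,\xi,\eta)$, and is integral at
every prime $\ell \notin S$ with $\ell \nmid N_0$.
\end{Lemma}
\begin{proof}
We may assume that $n \mid N_0$, that $\cA$ extends to an abelian scheme
over the model of $U$ over $\Z[1/N_0]$, and that $S$ contains the
primes dividing $N_0$. Then $A$ has good reduction outside $S$, and so
the two torsors are unramified outside $S$. By \cite{BL} we can compute
$\Z$-bases for the maximal orders of their coordinate rings. These
orders become \'etale over $\Z[1/S]$, and the torsor structures extend
to them. So with respect to these bases all coordinates lie in
$\Z[1/S]$.
\end{proof}

The first universal torsor on $B$ defines a torsor $\cC \to B$ under
the pull-back of $\cA$. The second defines a class in
$H^1(B,\Pic_{\cC/B})$ killed by $n$. We write
\[ \theta \in H^3(B,\Gm) \]
for its image under~\eqref{leray}.

\begin{Lemma}
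\label{lem:formula}
Let $Y \to B$ be a smooth morphism, with $Y$ affine, such that $\theta$
pulls back to zero on $Y$. Then there are classes
$\alpha \in \Br(\cC_Y)$ and $\beta \in \Br(Y \times_B Y)$ with the
following properties, for suitable $N_0$. Let $b \in B(\Q)$ represent a
pair of Selmer elements $\xi,\eta$, and let $y,y' \in Y(\Q)$ lie
above $b$.
\begin{enumerate}
\item The invariant $\lambda_v(y) = \inv_v \alpha(y,P_v)$ is
independent of $P_v \in \cC_b(\Q_v)$, and
$\langle \xi,\eta \rangle_{\CT} = \sum_v \lambda_v(y)$.
\item If $\ell \nmid N_0$ and $y'$ is integral at $\ell$ then
$\lambda_\ell(y')=0$ and $\lambda_\ell(y) = \inv_\ell \beta(y,y')$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By~\eqref{leray} our class in $H^1(Y,\Pic_{\cC_Y/Y})$ lifts to some
$\alpha \in \Br_1(\cC_Y/Y)$. The restriction of $\alpha$ to the fibre
over $y$ may be used in~\eqref{def:ctp}, and this proves~(i).

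Over $Y \times_B Y$ the two pull-backs of $\alpha$ lift the same class.
By~\eqref{leray} their difference comes from some
$\beta \in \Br(Y \times_B Y)$. Hence
$\lambda_\ell(y) - \lambda_\ell(y') = \inv_\ell \beta(y,y')$. Now extend
$\alpha$ and the proper morphism $\cC_Y \to Y$ over $\Z[1/N_0]$. If
$y'$ is integral at $\ell$ then $(y',P_\ell)$ extends to a
$\Z_\ell$-point. Since $\Br(\Z_\ell)=0$ we get $\lambda_\ell(y')=0$.
\end{proof}

Three tasks remain. We must choose $Y$ so that rational points of $B$
can be lifted efficiently (Sections~\ref{sec:primes}
to~\ref{sec:three}). We must sum the invariants of $\beta(y,y')$ over
the primes dividing an integer we cannot factor
(Section~\ref{sec:sums}). Finally we must compute $\lambda_v(y)$ at a
given place $v$ (Section~\ref{sec:final}).

\section{Auxiliary primes}
\label{sec:primes}

Our substitute for factoring is to replace an element by one in the
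same residue class whose factorisation we know. This device goes back
to the work of Pollard and Schnorr \cite{PoS}, and of Adleman, Estes
and McCurley \cite{AEM}, on quadratic congruences. In this section $k$
is a fixed number field of degree $e$, and $\Nm$ is the absolute norm.

\begin{Lemma}
\label{lem:cheb}
There are constants $c_0,c_1,Q_0>0$ such that the following hold for
all $Q \ge Q_0$.
\begin{enumerate}
\item At most one quadratic character of $k$, with conductor of norm at
most $Q$, has an $L$-function vanishing in $(1-c_0/\log Q,1)$. If it
exists, we call the corresponding quadratic extension of $k$
{\em exceptional for $Q$}.
\item Let $F/k$ be abelian, with conductor of norm at most $Q$, and let
$g \in \Gal(F/k)$. If $F$ contains the exceptional field, assume that
$g$ acts non-trivially on it. Then for $x \ge Q^{c_1}$ there are
$\gg x/([F:k]\log x) \gg x^{2/3}$ primes of $k$ of degree one and norm
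at most $x$ with Frobenius $g$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) By \cite[Lemma 3]{St} the zeta function of a number field
$F \ne \Q$ has at most one zero, counted with multiplicity, in
$[1-1/(4\log|\disc F|),1)$. We apply this to the compositum of two
quadratic extensions of $k$.

(ii) By \cite[Theorem 1.4]{TZ}, if $c_1$ is large then the number of
primes of norm at most $x$ with Frobenius $g$ is within a factor $2$ of
\[ (\Li(x) - \chi_1(g)\Li(x^{\beta_1}))/[F:k]. \]
The second term is only present if a real character $\chi_1$ of
$\Gal(F/k)$ has a Landau-Siegel zero $\beta_1$. If $\chi_1(g)=1$ then
$\beta_1 \le 1-c_0/\log Q$. This holds by hypothesis if $\chi_1 \ne 1$,
and because $Q_0$ is large if $\chi_1=1$. For $c_1$ large it follows
that $\Li(x^{\beta_1}) \le \frac12 \Li(x)$. Finally $[F:k] \ll Q$, and
only $O(\sqrt{x})$ of the primes have degree greater than one.
\end{proof}

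A fixed quadratic extension is not exceptional once $Q$ is large.

Now fix $m \ge 2$ with $\mu_m \subset k$, and let $(~,~)_v$ be the
Hilbert symbol of order $m$. For a positive integer $M$ we write
$x \equiv^* 1 \pmod M$ if $x$ is totally positive and
$x \in 1+M\OO_v$ for all $v \mid M$. If $m^3 \mid M$ then such an $x$
is an $m$th power in $k_v$ for all $v \mid M\infty$.

\begin{Lemma}
\label{lem:primes}
Suppose we are given a positive integer $M$ divisible by $m^3$, an
integer $Q \ge \max(M^e,Q_0)$, a non-zero $y_0 \in \OO_k$, and
$z_1,z_2 \in \OO_k[1/M]^\times$ with
\begin{equation}
\label{recip}
 \prod_{v \mid M\infty} (z_i,y_0)_v = 1 \qquad (i=1,2).
\end{equation}
Let $L = k(z_1^{1/m},z_2^{1/m})$. There is a randomised polynomial time
algorithm that either fails, or returns $y,r \in \OO_k$, with $r$ prime
to $M$, such that
\begin{enumerate}
\item $y/(y_0 r^m) \equiv^* 1 \pmod M$, and
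\item the part of $(y)$ prime to $M$ is a product of one or two
distinct prime ideals, which are also returned, and which split
completely in $L$.
\end{enumerate}
It is efficient provided $L$ does not contain the exceptional field
for $Q$.
\end{Lemma}
\begin{proof}
Let $H$ be the quotient of the ray class group modulo $M\infty$ by the
classes of the ideals $(r^m)$ with $r$ prime to $M$. Its class field
$F$ contains $L$. We have $|H| \ll |\Gamma|$, where $\Gamma$ is
$(\OO_k/M)^\times$ modulo $m$th powers. Using gcds we write
$(y_0) = \fa\fb$, where $\fa$ is prime to $M$ and $\fb$ is supported on
$M$. By~\eqref{recip} and the product formula, the Artin symbol of
$\fa$ is trivial on $L$.

Let $R$ be a multiple of $M \Nm\fb$, and let $\Omega$ be the set of
elements of $\fb$ whose coordinates in a fixed integral basis lie in
$(-R,R]$. Each coset of $M\fb$ in $\fb$ meets $\Omega$ in the same
number of points. We choose $r \in (\OO_k/M)^\times$ uniformly at
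random, and then choose $y \in \Omega$ uniformly subject to
$y \equiv y_0 r^m \pmod{M\fb}$. Since $y_0$ generates $\fb/M\fb$, the
element $y$ is uniformly distributed on a set of size at most
$(2R)^e/(|\Gamma| \Nm\fb)$. We accept $y$ if $y/y_0$ is totally
positive and $(y) = \fb\fp$, where $\fp \nmid M\fb$ has prime norm. In
that case (i) holds, and $\fp$ has the same class as $\fa$ in $H$, so
splits in $L$.

Conversely let $\fp \nmid M\fb$ be a prime of degree one in the class
of $\fa$. Then $\fb\fp$ has a generator $y$ satisfying (i) for some
$r$. After multiplying by the $m$th power of a unit, the coordinates of
$y$ are $O(\Nm(\fb\fp)^{1/e})$. So $y \in \Omega$ as long as
$\Nm\fp \le x$, where $x = c_2 R^e/\Nm\fb$ and $c_2>0$ is a constant.
We take $R$ of polynomial length with $x \ge Q^{c_1}$. By
Lemma~\ref{lem:cheb} the probability of acceptance is
\[ \gg \frac{x}{|H| \log x} \cdot \frac{|\Gamma|}{x}
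   \gg \frac{1}{\log x}, \]
unless $F$ contains the exceptional field $F_1$ and $\fa$ acts trivially
on it.

In this remaining case we first choose a random integer up to $Q^{c_1}$
and, if it is a prime not dividing $M$, a random prime $\fp_1$ above it.
We reject $\fp_1$ unless it splits completely in $L$. Suppose that
$F_1 \not\subset L$. By Lemma~\ref{lem:cheb} applied to $LF_1$, with
probability $\gg 1/\log Q$ we obtain a prime $\fp_1$ that is inert in
$F_1$. We multiply $y_0$ by a positive integer in $\fp_1$ that is $1$
mod $M$, and replace $\fb$ by $\fb\fp_1$. The new ideal
$\fa = (y_0)\fb^{-1}$ acts trivially on $L$ and non-trivially on $F_1$,
and the previous procedure applies.

We do not know which case we are in, so we try both procedures
polynomially many times.
\end{proof}

\section{Splitting symbol algebras}
\label{sec:split}

The next lemma is due to Ivanyos, R\'onyai and Schicho \cite{IRS}; see
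also \cite{CFOSS}. Their statement allows a factoring oracle. We
recall the proof to show that none is needed once a maximal order
is known.

\begin{Lemma}
\label{lem:irs}
Fix a number field $k$ and $r \ge 1$. Given a maximal order $\Lambda$
in a $k$-algebra $\cB$ isomorphic to $\Mat_r(k)$, we can efficiently
find such an isomorphism.
\end{Lemma}
\begin{proof}
We may assume $r \ge 2$. The isomorphisms of $k \otimes \R$-algebras
$\cB \otimes \R \isom \Mat_r(k \otimes \R)$ form a semi-algebraic set,
defined by equations of bounded degree in a fixed number of variables.
So we can find one, with algebraic coordinates, in polynomial time
\cite{BPR}. The Euclidean norm on matrices then makes $\Lambda$ a
Euclidean lattice of fixed rank.

We have $\Lambda = \End_{\OO_k}(P)$ for some lattice
$P \subset (k \otimes \R)^r$, which we may scale to have covolume $1$.
Minkowski's theorem, applied to $P$ and its dual, shows that $\Lambda$
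contains a rank one element of length at most a constant $c_3$. On the
other hand, there is a constant $c_4>0$ such that every element of
$\Lambda$ of length less than $c_4$ has reduced norm zero. So either a
shortest non-zero vector of $\Lambda$ is a zero divisor, or there are
only boundedly many vectors of length at most $c_3$. In either case
lattice reduction finds a zero divisor $z \ne 0$.

Now $\End_{\cB}(\cB z) \isom \Mat_s(k)$ for some $s<r$, and
$\End_\Lambda(\Lambda z)$ is a maximal order in this algebra. By
induction we find an endomorphism of $\cB z$ whose image $V$ is a
simple $\cB$-module. Then $\cB \isom \End_k(V)$.
\end{proof}

Fix a prime $p$ and a number field $k$ containing a primitive $p$th
root of unity $\zeta$. We choose $N_0$, divisible by $p$, so that
$\OO = \OO_k[1/N_0]$ is a principal ideal domain. For units $x$ and $y$
in a commutative $\OO$-algebra, we write $[x,y]$ for the Azumaya
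algebra generated by $\bi$ and $\bj$ with $\bi^p=x$, $\bj^p=y$ and
$\bj\bi=\zeta\bi\bj$. If $q \in \OO$, and $x=q^e u$ and $y=q^f v$ where
$u$ and $v$ are units at every prime of $\OO$ dividing $q$, then we put
\[ \partial_q(x,y) = (-1)^{ef} u^f v^{-e}. \]
The usual tame symbol at a prime $\fp \mid q$ is the reduction of
$\partial_q(x,y)^{\ord_\fp(q)}$.

\begin{Lemma}
\label{lem:split}
Let $r \in \{1,2\}$. Suppose we are given pairwise coprime non-units
$q_1,\ldots,q_s \in \OO$, and elements $x_1,y_1,\ldots,x_r,y_r$, each a
unit of $\OO$ times a product of powers of the $q_i$. Suppose that for
each $q=q_i$ we are given a $p$th root of
$\prod_j \partial_q(x_j,y_j)$ modulo $q$. If
$\cB = \bigotimes_j [x_j,y_j]$ is split over $k$, then we can
efficiently find an isomorphism $\bigotimes_j [x_j,y_j] \isom
\Mat_{p^r}$ over $\OO' = \OO[1/q_1 \cdots q_s]$.
\end{Lemma}
\begin{proof}
We first construct, for each $q=q_i$, elements of $\cB$ that generate a
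maximal order at every prime dividing $q$. Let $e_j$ and $f_j$ be the
exponents of $q$ in $x_j$ and $y_j$. Up to scalars, the monomials in
the generators $\bi_j,\bj_j$ form the group $\F_p^{2r}$, on which
commutators define a symplectic form. The $p$th power of a monomial is
$q^\nu$ times a unit at $q$, and $\nu$ mod $p$ is a linear form on
$\F_p^{2r}$. Up to sign this linear form is given by pairing with
\[ \bj = \prod_j \bi_j^{f_j} \bj_j^{-e_j}. \]

If the linear form is zero, we rescale the generators by powers of $q$
so that their $p$th powers are units at $q$. They then generate an
Azumaya order. Otherwise we extend $\bj$ to a symplectic basis of
monomials, and call its partner $\bi$, so that $\bj\bi=\zeta\bi\bj$.
Any remaining members of the basis commute with $\bi$ and $\bj$. After
rescaling they generate an Azumaya order in the centraliser of $\bi$
and $\bj$. It remains to treat the subalgebra generated by $\bi$
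and $\bj$.

We have $\bj^p = \pm\prod_j \partial_q(x_j,y_j)$, where the sign is $+$
if $p=2$. Lifting the given root by Newton's method, we may rescale
$\bj$ so that $\bj^p \equiv 1 \pmod{q^p}$. We rescale $\bi$ so that
$x = \bi^p$ is $q^\nu$ times a unit at $q$, with $0<\nu<p$. For
$\fp \mid q$ we have $\bj^p=\omega^p$ for some $\omega$ in the
completion $\OO_\fp$, with $\omega \equiv 1 \pmod{q^p}$. The subalgebra
then acts on $k_\fp^p$, with basis $v_0,\ldots,v_{p-1}$, by
\[ \bj v_h = \zeta^h \omega v_h, \qquad
   \bi v_h = v_{h+1} \quad (h<p-1), \qquad \bi v_{p-1} = x v_0. \]
The element $x^{-1}(1+\bj+\cdots+\bj^{p-1})\bi$ acts by an integral
matrix, and sends $v_{p-1}$ to a unit multiple of $v_0$. Since
$\OO_\fp[\bj]$ contains all integral diagonal matrices, this element
together with $\bi$ and $\bj$ generates $\Mat_p(\OO_\fp)$.

For each $q$, the words of length at most $p^{2r}$ in the elements we
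have constructed span a lattice that is a maximal order at the primes
dividing $q$. The original monomials span a maximal order at all primes
of $\OO'$. By linear algebra we glue these lattices to a maximal
$\OO$-order. The algorithm of \cite{IR}, which enlarges an order to one
that is maximal at a given prime, deals with the primes dividing $N_0$.
Lemma~\ref{lem:irs} now gives an isomorphism
$\cB \isom \Mat_{p^r}(k)$. Finally we change to a basis of an
$\OO'$-lattice in $k^{p^r}$ stable under the $\bi_j$ and $\bj_j$. The
$\OO'$-order they generate is maximal, so it is identified with
$\Mat_{p^r}(\OO')$.
\end{proof}

If $q_i$ is prime then the $p$th root need not be supplied. It exists
because $\cB$ is split, and we find it by factoring a polynomial over a
finite field.

\section{Classes of degree three}
\label{sec:three}

We keep the notation of Section~\ref{sec:split}, now with
$k=\Q(\mu_p)$. We write $\{x\}$ for the Kummer class of a unit $x$, and
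$\{x,y\}$ and $\{x,y,z\}$ for cup products of such classes. Over $k$ we
use $\zeta$ to identify the tensor powers of $\mu_p$.

Let $a,b,c$ be units in a commutative $\OO$-algebra. A {\em certificate}
for $(a,b,c)$ consists of units $y$ and $z$, together with isomorphisms
\[ [a,b] \otimes [y,z] \isom \Mat_{p^2}, \qquad [y,c] \isom \Mat_p. \]
Over a semi-local ring, $H^2(-,\mu_p)$ injects into the Brauer group.
So there a certificate shows that $\{a,b\}=\{z,y\}$ and $\{y,c\}=0$, and
hence that $\{a,b,c\}=0$.

The next proof makes algorithmic a class field theory argument in the
style of Tate \cite{Ta76}. When $p=2$ the problem is closely related to
solving a quadratic form in five variables, for which a method without
factoring was given by Castel \cite{Cas}.

\begin{Proposition}
\label{prop:cert}
Suppose we are given $N \ge 1$ prime to $N_0$, and
$a,b,c \in k^\times$ that are units at all primes dividing $N$, with
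$c>0$ if $p=2$. Then we can efficiently find a factorisation $c=c'c''$,
and certificates for $(a,b,c')$ and $(a,b,c'')$, all defined over the
ring of elements of $k$ that are integral at $N$.
\end{Proposition}
\begin{proof}
We first describe an attempt to find a certificate for $(a,b,c)$ itself.
Multiplying by $p$th powers of integers prime to $N$, we may assume
that $a,b,c \in \OO_k$. Let $q_1,\ldots,q_s \in \OO_k$ be a coprime base
for $a,b,c$ in $\OO$, and put $M = N_0^3 N \prod_i |\Nm q_i|$.

{\em Local choices.} For $v \mid N_0\infty$ we choose
$y_v,z_v \in k_v^\times$ with
\[ (z_v,y_v)_v=(a,b)_v \quad \text{ and } \quad (y_v,c)_v=1. \]
If $v$ is finite then $k_v^\times/(k_v^\times)^p$ has dimension at least
$2$. We take $y_v$ to be non-trivial and orthogonal to $c$, and then
$z_v$ exists by non-degeneracy. If $v$ is infinite we take $z_v=a$ and
$y_v=b$, which works since $c>0$ when $v$ is real.

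For $q=q_i$ let $\tau=\partial_q(a,b)$, and let $\gamma$ be the exponent
of $q$ in $c$. We put
\[ (z_q,y_q) = \begin{cases}
 (q,\tau^{-1}) & \text{if } p \mid \gamma, \\
 (\tau^{\gamma'},-c) & \text{if } \gamma\gamma' \equiv 1 \pmod p,
   \quad 0<\gamma'<p.
\end{cases} \]
In the first case $\partial_q(z_q,y_q)=\tau$ and
$\partial_q(y_q,c)=\tau^{-\gamma}$. In the second case
$\partial_q(z_q,y_q)=\tau^{\gamma\gamma'}$ and $\partial_q(y_q,c)=1$. So
in both cases we know $p$th roots of
\begin{equation}
\label{roots}
 \partial_q(a,b)\,\partial_q(y_q,z_q) \quad \text{ and } \quad
 \partial_q(y_q,c).
\end{equation}

{\em Step 1.} By the Chinese remainder theorem we find $z_0 \in \OO_k$
such that $z_0/z_v$ is a $p$th power in $k_v$ for all
$v \mid N_0\infty$, that $z_0/z_q \equiv 1 \pmod{q\OO}$ for all $q$, and
that $z_0 \equiv 1$ modulo the part of $M\OO_k$ prime to
$N_0 q_1 \cdots q_s$. We apply Lemma~\ref{lem:primes} to $z_0$, with
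$m=p$ and $z_1=z_2=1$, and call the output $z$. This step is always
efficient. Let $M'$ be the product of $M$ and the norms of the new
primes dividing $z$.

{\em Step 2.} We choose $y_0$ in the same way, using $y_v$, $y_q$ and
$M'$. We claim that
\begin{equation}
\label{localeq}
 (z,y_0)_v=(a,b)_v \quad \text{ and } \quad (y_0,c)_v=1
\end{equation}
for all $v \mid M'\infty$. For $v \mid N_0\infty$ this holds by our local
choices. For the primes of $\OO$ dividing some $q$ it follows
from~\eqref{roots}. At the remaining primes $y_0$ is a $p$th power, and
$a$ and $b$ are units. Since $(a,b)_v=1$ for $v \nmid M'\infty$, the
product formula shows that~\eqref{recip} holds for the modulus $M'$,
with $z_1=z$ and $z_2=c$. We run the algorithm of
Lemma~\ref{lem:primes}.

Suppose that it returns $y$. Then~\eqref{localeq} holds with $y$ in
place of $y_0$ at every place of $k$, because $z$ and $c$ are $p$th
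powers at the new primes dividing $y$. By the local-global principle
for the Brauer group, $[a,b] \otimes [y,z]$ and $[y,c]$ are split. We
enlarge our coprime base by generators for the new primes dividing $z$
and $y$. For each original $q$ we know $p$th roots of $z/z_q$ and
$y/y_q$ modulo $q$, by Lemma~\ref{lem:primes}(i). So we know $p$th roots
modulo $q$ of the elements~\eqref{roots} with $z,y$ in place of
$z_q,y_q$. Lemma~\ref{lem:split} now gives the certificate. It is
integral at $N$, since the enlarged base is prime to $N$.

{\em Avoiding the exceptional field.} If $p$ is odd then
$k(z^{1/p},c^{1/p})$ contains no quadratic extension of $k$. So Step 2
is efficient, and we take $(c',c'')=(1,c)$.

Let $p=2$, so that $k=\Q$. We carry out Step 1 a second time, with $M'$
in place of $M$, to obtain $z^*$. Then $z^*$ has valuation $1$ at a
prime not dividing $2zc$, and so
\[ \Q(\sqrt{z},\sqrt{c}) \cap \Q(\sqrt{z^*},\sqrt{c}) = \Q(\sqrt{c}). \]
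We do all this with each of $1$, $c$, $2$, $c/2$ in the role of $c$. We
then attempt Step~2 in all eight cases, using one sufficiently large
value of $Q$. For a given third entry $c$, at least one of the two
attempts is efficient unless $\Q(\sqrt{c})$ is exceptional. Now
$\Q(\sqrt2)$ is not exceptional, and
$\Q(\sqrt{c}) \ne \Q(\sqrt{c/2})$. So we succeed with $(c',c'')$ equal
to $(1,c)$ or $(2,c/2)$.
\end{proof}

\begin{Definition}
A smooth morphism $Y \to X$ of fixed smooth affine varieties over $\Q$
is {\em liftable} if, for some $N_0$, there is an efficient algorithm for
the following problem. Given $N \ge 1$ prime to $N_0$, and
$x \in X(\Q)$ integral at $N$, find a non-empty list of points of
$Y(\Q)$ above $x$ such that, for each prime $\ell \mid N$, at least one
of them is integral at $\ell$.
\end{Definition}

If $X$ is covered by finitely many principal open sets $X_i$, then
$\bigsqcup X_i \to X$ is liftable, as we see by listing all the points
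above $x$. We call this a {\em Zariski cover}. A composite
$Z \to Y \to X$ of liftable morphisms is liftable. Indeed, for each
point $y$ returned by the first algorithm, we run the second with $N$
replaced by its largest divisor at which $y$ is integral.

\begin{Lemma}
\label{lem:modp}
Let $X$ be a smooth affine variety over $\Q$, and
$\gamma \in H^3(X,\mu_p)$. There is a liftable morphism $Y \to X$ such
that on each connected component of $Y$, either $\gamma$ pulls back to
$0$, or $p=2$ and $\gamma$ pulls back to $\{-1,-1,-1\}$.
\end{Lemma}
\begin{proof}
We use the norm residue theorem of Rost and Voevodsky \cite{V}, as
extended to semi-local rings in \cite[Section 7]{Ke}. It implies that
if $R$ is a regular semi-local ring containing $\Q$, then
$H^3(R,\mu_p^{\otimes 3})$ is generated by symbols $\{a,b,c\}$ with
$a,b,c \in R^\times$. We apply this to the rings
$\OO_{X,x} \otimes k$. After passing to a Zariski cover we may assume
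that on $X_k$ we have
\begin{equation}
\label{symbols}
 \gamma = \varepsilon \{-1,-1,-1\} + \sum_i \{a_i,b_i,c_i\},
\end{equation}
where $a_i,b_i,c_i$ are invertible functions on $X_k$, and for the
moment $\varepsilon=0$.

If $p=2$ then for each choice of signs we write $a_i=\pm a_i'$,
$b_i=\pm b_i'$, $c_i=\pm c_i'$ and expand. The symbols are now
symmetric in their entries. So we obtain a new
expression~\eqref{symbols}, with $\varepsilon \in \{0,1\}$, in which
the third entry of every term of the sum is one of the
$a_i',b_i',c_i'$. We replace $X$ by a disjoint union of copies of $X$,
one for each choice of signs. Any rational point then lifts to a copy
on which all these third entries are positive at that point.

Let $Y'$ be the scheme whose points over a $\Q$-algebra $R$ consist of
$x \in X(R)$ and, for each $i$, a factorisation $c_i(x)=c'c''$ in
$(R \otimes k)^\times$, with certificates over $R \otimes k$ for
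$(a_i(x),b_i(x),c')$ and $(a_i(x),b_i(x),c'')$. It is obtained by Weil
restriction from a torsor under a product of projective linear groups,
over a product of $X_k$ and a torus. It is therefore smooth and affine
over $X$. By Proposition~\ref{prop:cert} the morphism from $Y'$ to our
original variety is liftable.

For each local ring $R$ of $Y'$, the certificates show that the symbols
$\{a_i,b_i,c_i\}$ vanish over $R \otimes k$. Since $[k:\Q]$ is prime to
$p$, it follows that $\gamma = \varepsilon\{-1,-1,-1\}$ over $R$, where
$\varepsilon=0$ if $p$ is odd. The same then holds on a Zariski cover
$Y$ of $Y'$.
\end{proof}

\begin{Theorem}
\label{thm:kill}
Let $X$ be a smooth affine variety over $\Q$, and let
$\theta \in H^3(X,\Gm)$ have finite order. Then there is a liftable
morphism $Y \to X$ such that $\theta$ pulls back to zero on $Y$.
\end{Theorem}
\begin{proof}
We treat the primary parts of $\theta$ in turn. By the Kummer sequence
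we may assume that $\theta$ is the image of some
$\gamma \in H^3(X,\mu_{p^j})$. We use induction on $j$, the case $j=0$
being trivial, and the exact sequence
\[ 1 \to \mu_{p^{j-1}} \to \mu_{p^j} \to \mu_p \to 1. \]
Let $Y \to X$ be given by Lemma~\ref{lem:modp} for the image of $\gamma$
in $H^3(X,\mu_p)$.

If $p=2$, let $\kappa \in H^3(\Q,\mu_{2^j})$ be the cup product of the
Kummer class of $-1$ with the class in $H^2(\Q,\Z)$ of the character of
$\Q(\sqrt{-1})/\Q$. It maps to $\{-1,-1,-1\}$ in $H^3(\Q,\mu_2)$, and to
zero in $H^3(\Q,\Gm)$. So subtracting $\kappa$ from $\gamma$ on some
components of $Y$ does not change $\theta$.

For every $p$ we may therefore assume that $\gamma$ maps to zero in
$H^3(Y,\mu_p)$. Then $\gamma$ comes from $H^3(Y,\mu_{p^{j-1}})$, and the
induction hypothesis applies to $Y$.
\end{proof}

\section{Sums of local invariants}
\label{sec:sums}

If $\chi$ is a $\Z/m\Z$-torsor over $\Z/N\Z$ then we write
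\[ (\chi \mid N) = \sum_{\ell \mid N} \ord_\ell(N)\,\chi(\Frob_\ell)
   \in \Z/m\Z. \]

\begin{Lemma}
\label{lem:artin}
Fix an affine variety $D$ over $\Q$ and $\chi \in H^1(D,\Z/m\Z)$, and
extend them over $\Z[1/N_0]$ for suitable $N_0$. Given $N$ prime to
$N_0$ and $x \in D(\Z/N\Z)$, we can efficiently compute
$(\chi(x) \mid N)$.
\end{Lemma}
\begin{proof}
We may assume that $m=p^j$, and use induction on $j$. Let $\zeta_i$ be a
compatible system of primitive $p^i$th roots of unity, and put
$k_i=\Q(\zeta_i)$ and $\OO_i=\Z[\zeta_i]$. We choose $N_0$, divisible by
$p$, so that $\OO_i[1/N_0]$ is principal for $i \le j$. We need two
subroutines.

(a) {\em Given $u \in (\OO_j/N)^\times$ we can compute the $m$th power
residue symbol $(u/N)$.} We apply Lemma~\ref{lem:primes} over $k_j$,
with $M=m^3N$ and $z_1=z_2=1$, to an element $y_0 \equiv u \pmod N$ with
$y_0 \equiv^* 1 \pmod{m^3}$. By the reciprocity law
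$(u/N)=(y/N)=\prod_\fp (N/\fp)$, where $\fp$ runs over the one or two
known primes dividing $y$.

(b) {\em Given $t \in (\OO_i/N)^\times$, with $1 \le i<j$, we can find an
element of $\OO_{i+1}/N$ with norm $t$.} We apply
Lemma~\ref{lem:primes} over $k_i$, with $p$ in place of $m$, and with
$M=N_0^3N$, $z_1=\zeta_i$ and $z_2=1$. We take $y_0 \equiv t \pmod N$ and
$y_0 \equiv^* 1 \pmod{N_0^3}$, so that every factor in~\eqref{recip} is
trivial. Since $L=k_{i+1}$ is fixed, the algorithm is efficient for $Q$
large. It returns $y \equiv t r^p \pmod N$ such that $[\zeta_i,y]$ is
split everywhere locally, and hence split. Lemma~\ref{lem:split} gives
a module for this algebra that is free of rank $p$ over
$\OO_i[1/N_0y]$. Via $\bi$ it is free of rank one over
$\OO_{i+1}[1/N_0y]$. We find a generator $w$ and write $\bj w=uw$. Since
$\bj$ acts semi-linearly and $\bj^p=y$, the element $u$ has norm $y$.
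Then $u/r$ has norm $t$ modulo $N$.

Let $\overline\chi \in H^1(D,\Z/p\Z)$ be the reduction of $\chi$. By
Kummer theory, Zariski locally on $D$, its restriction to $D_{k_1}$ is
$\{t^{-1}\}$ for some invertible function $t$. Using gcds we write $N$
as a product of coprime factors, modulo each of which $x$ lies in one
of the open sets. So we may assume that $t$ is defined on all of
$D_{k_1}$. Since $[k_1:\Q] \equiv -1 \pmod p$ we have
$\overline\chi=\cores_{k_1/\Q}\{t\}$.

Let $D' \subset D \times \Res_{k_j/\Q}\Gm$ be the variety of pairs
$(x,u)$ with $\Nm_{k_j/k_1}(u)=t(x)$. Let $\psi \in H^1(D',\Z/m\Z)$ be
the corestriction from $k_j$ of the order $m$ Kummer class of $u$. Then
$\psi$ reduces mod $p$ to $\overline\chi$, and so $\chi-\psi$ comes from
$H^1(D',p\Z/p^j\Z)$. By repeated use of (b) we lift $x$ to
$D'(\Z/N\Z)$. The symbol for $\chi-\psi$ is computed by the induction
hypothesis. Corestriction between finite fields preserves the value of
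a character at Frobenius. So the symbol for $\psi$ is the logarithm of
$(u/N)$ to the base $\zeta_j$, and this is computed by (a).
\end{proof}

We combine this with the familiar principle that a Brauer class is
evaluated at a tame place through its residues; see for example
\cite{Bri}.

\begin{Proposition}
\label{prop:sums}
Fix a smooth affine variety $W$ over $\Q$ and $\beta \in \Br(W)$. For
suitable $N_0$, given $N$ prime to $N_0$ and any $w \in W(\Q)$, we can
efficiently compute $\sum_{\ell \mid N} \inv_\ell \beta(w)$.
\end{Proposition}
\begin{proof}
Since $W$ is regular, $\beta$ has finite order $m$, and we lift it to
$H^2(W,\mu_m)$. Let $\overline W$ be a smooth projective
compactification whose boundary is a strict normal crossings divisor.
Let $R$ be the henselisation of any local ring of $\overline W$, and let
$t_1,\ldots,t_r$ be equations for the boundary components through the
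given point. Over the strict henselisation, the cohomology mod $m$ of
the complement of the boundary is freely generated by the cup products
of distinct $\{t_i\}$. These classes are defined over
$R[1/t_1\cdots t_r]$. So by the Hochschild--Serre spectral sequence we
may write, over this ring,
\begin{equation}
\label{decomp}
 \beta = \beta_0 + \sum_i \chi_i \cup \{t_i\}
   + \sum_{i<j} \epsilon_{ij} \cup \{t_i,t_j\},
\end{equation}
where $\beta_0 \in H^2(R,\mu_m)$, $\chi_i \in H^1(R,\Z/m\Z)$ and
$\epsilon_{ij} \in H^0(R,\mu_m^{\otimes -1})$.

By spreading out and Noetherian induction, we partition $\overline W$
into finitely many strata $D$ with the following properties. Each $D$
is closed in an affine open set $V \subset \overline W$, on which the
boundary has equation $t_1 \cdots t_r=0$. There is an \'etale morphism
$V' \to V$, with a section over $D$, such that~\eqref{decomp} holds away
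from the boundary of $V'$, for classes $\beta_0,\chi_i,\epsilon_{ij}$
on $V'$. Using the section we restrict $\chi_i$ and $\epsilon_{ij}$ to
$D$. We extend all these data over $\Z[1/N_0]$, with $m \mid N_0$.

The stratum containing $w$ mod $\ell$ is determined by which of
finitely many fixed forms vanish mod $\ell$ at primitive integer
coordinates for $w$. Splitting $N$ by gcds, we may assume that the
stratum is the same for all $\ell \mid N$. Then $w \in V(\Q)$ is
integral at $N$. We compute a coprime base for $N$, the numerators of
the $t_i(w)$, and the numerators of the non-zero values at $w$ of a
fixed set of equations for $D$ in $V$. It is enough to sum over the
primes dividing one member $q$ of this base, with $q \mid N$. The
equations for $D$ vanish at $w$ modulo every prime dividing $q$, and
hence modulo $q$. So $w$ reduces to a point $x \in D(\Z/q\Z)$. We also
have $t_i(w)=q^{e_i}u_i$, where $u_i$ is a unit at $q$. Let
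$\tau_{ij}=\partial_q(t_i(w),t_j(w))$.

Let $\ell \mid q$. By Hensel's lemma $w$ lifts to a point of
$V'(\Z_\ell)$ whose reduction lies on the given section. We
evaluate~\eqref{decomp} at this point, using
\[ \{t_i(w),t_j(w)\} = \{u_i,u_j\} + \{\tau_{ij},q\} \]
and $H^2(\Z_\ell,\mu_m)=0$. We find that $\beta(w)=\psi \cup \{q\}$ over
$\Q_\ell$, where $\psi$ is the unramified character determined by the
reduction mod $\ell$ of
\[ \Psi = \sum_i e_i \chi_i(x)
   + \sum_{i<j} \epsilon_{ij}(x) \cup \{\tau_{ij}\}
   \in H^1(\Z/q\Z,\Z/m\Z). \]
Up to a sign that depends only on conventions, the invariant of
$\psi \cup \{q\}$ is $\ord_\ell(q)\psi(\Frob_\ell)/m$. So the sum over
$\ell \mid q$ is $\pm(\Psi \mid q)/m$. We compute it by applying
Lemma~\ref{lem:artin} to the fixed classes $\chi_i$ on $D$, and
$\epsilon_{ij} \cup \{\tau\}$ on $D \times \Gm$, where $\tau$ is the
coordinate on $\Gm$.
\end{proof}

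\section{Computing the pairing}
\label{sec:final}

It remains to compute the contribution of a given place. We avoid
searching for local points by using quantifier elimination.

\begin{Lemma}
\label{lem:decide}
Fix a first order formula $\phi(x_1,\ldots,x_s)$ in the language of
valued fields. Given a prime $\ell$ and $x \in \Q^s$, we can decide in
polynomial time whether $\phi(x)$ holds in $\Q_\ell$.
\end{Lemma}
\begin{proof}
By the theorem of Pas \cite{Pas} there are finitely many fixed
polynomials $g_i$ such that, for all large $\ell$, the formula is
equivalent to a fixed Boolean combination of the following: equations
$g_i(x)=0$, formulae about the integers $\ord_\ell g_i(x)$ in the
ordered group $\Z$, and formulae about the leading $\ell$-adic digits
of the $g_i(x)$ in the field $\F_\ell$. By Presburger's theorem, those
of the second kind reduce to fixed linear inequalities and congruences.
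By Kiefe's theorem \cite{Ki}, those of the third kind reduce, for
$\ell$ large, to asking whether certain one-variable polynomials of
bounded degree have a root in $\F_\ell$. Their coefficients are fixed
polynomials in the digits. All these conditions can be tested in
polynomial time.

For each of the finitely many remaining $\ell$, Macintyre's theorem
\cite{Mac} reduces the formula to a Boolean combination of conditions
that the value of a fixed polynomial is zero, or is a $j$th power in
$\Q_\ell$ for some fixed $j$. These too can be tested in polynomial time.
\end{proof}

\begin{Lemma}
\label{lem:local}
Fix $Y$ and $\alpha$ as in Lemma~\ref{lem:formula}. Given $y$ as in that
lemma, and a place $v$ of $\Q$, we can efficiently compute
$\lambda_v(y)$.
\end{Lemma}
\begin{proof}
By Gabber's theorem \cite{Ga} we may cover $\cC_Y$ by finitely many
affine open sets, on each of which $\alpha$ is represented by an
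Azumaya algebra that is free as a module. Consider one such open set,
and let $r$ be the degree of the algebra.

Let $v=\ell$ be finite. By random trials we find a monic
$h \in \Z[t]$ of degree $r$ that is irreducible mod $\ell$, and we
compute $h_1 \in \Z[t]$ of degree less than $r$ with
$h_1 \equiv t^\ell \pmod{\ell,h}$. The Frobenius $\sigma$ of
$F=\Q_\ell[t]/(h)$ is the only automorphism for which the coordinates of
$\sigma(t)-h_1$ have positive valuation. The cyclic algebra
$(F/\Q_\ell,\sigma,\ell^j)$ has invariant $j/r$. For each $0 \le j<r$,
consider the assertion that our open set has a $\Q_\ell$-point above $y$
at which the Azumaya algebra is isomorphic to this cyclic algebra. It is
expressed by a fixed formula, whose parameters are $\ell$, the
coordinates of $y$, and the coefficients of $h$ and $h_1$. We test it by
Lemma~\ref{lem:decide}. Since $\cC_b(\Q_\ell) \ne \emptyset$, it is true
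for some open set and some $j$. Then $\lambda_\ell(y)=j/r$.

At the real place we only need to know whether the algebra is split at
some real point above $y$. By the Tarski--Seidenberg theorem this
depends only on the signs of finitely many fixed polynomials in the
coordinates of $y$.
\end{proof}

\begin{ProofOf}{Theorem~\ref{thm:main}}
By Lemma~\ref{lem:Q} we may take $K=\Q$. We apply
Theorem~\ref{thm:kill} to the class $\theta \in H^3(B,\Gm)$ of
Section~\ref{sec:ctp}, and fix the resulting liftable morphism
$Y \to B$. We fix $\alpha$ and $\beta$ as in Lemma~\ref{lem:formula}. We
choose $N_0$ to be valid for the lifting algorithm, for
Lemmas~\ref{lem:B} and~\ref{lem:formula}, and for
Proposition~\ref{prop:sums} with $W=Y \times_B Y$. None of these choices
depends on the input.

Given the input, we add to $S$ the primes dividing $N_0$. By
Lemma~\ref{lem:B} we compute $b \in B(\Q)$, integral outside $S$. We run
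the lifting algorithm with $N=1$ to obtain a point $y \in Y(\Q)$ above
$b$. Now let $N$ be the part prime to $S$ of the common denominator of
$y$. Since $b$ is integral at $N$, we may run the lifting algorithm again
with this $N$, to obtain points $y_1,\ldots,y_r$ above $b$. Using gcds we
write $N=N_1 \cdots N_r$, where the $N_i$ are pairwise coprime and $y_i$
is integral at $N_i$. By Lemma~\ref{lem:formula} we have
\[ \langle \xi,\eta \rangle_{\CT} =
 \sum_{v \in S \cup \{\infty\}} \lambda_v(y)
 + \sum_{i=1}^r \sum_{\ell \mid N_i} \inv_\ell \beta(y,y_i). \]
The first sum is computed by Lemma~\ref{lem:local}, and the second by
Proposition~\ref{prop:sums}.
\end{ProofOf}

\end{document}
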